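\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\begin{document}
\title{\Large\textbf{Stability results for the wave equation with small
indefinite damping in unbounded domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Freitas and Krej\v{c}i\v{r}\'{\i}k asked whether the wave equation in an
unbounded domain can be stable under a small damping $\alpha a$ that
changes sign. For every domain and every bounded measurable $a$ we give a
criterion which determines both the interior and the closure of the set
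of dampings that are stable for all small $\alpha$. It allows essential
spectrum down to zero. We make it explicit on the real line, and for
almost periodic dampings in $\Real^d$.

We also prove stability for dampings with power-like decay at infinity.
In the opposite direction, we construct a smooth damping, negative in the
unit ball and positive and decaying outside, which is exponentially
unstable for every $\alpha>0$, although its negative part alone is stable
for small $\alpha$.
\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\Real^d$, $d\ge1$, be any domain, and let $S$ be the
Dirichlet realization of $-\Delta+b$ in $L^2(\Omega)$. We study the problem
\begin{equation}\label{wave}
 \psi_{tt}+\alpha\,a\,\psi_t+S\psi=0,\qquad
 \psi(0)=\phi_1\in D(S),\quad \psi_t(0)=\phi_2\in D(S^{1/2}),
\end{equation}
for small $\alpha>0$. The coefficients are real, and we always assume
\begin{description}
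\item[$\langle\mathrm H\rangle$]
\emph{$a\in L^\infty(\Omega)$, \ $b\in L^\infty_{\rm loc}(\Omega)$ is
bounded from below, \ and $S\ge0$.}
\end{description}
The problem is well posed, and without the condition $S\ge0$ it is
unstable for every $\alpha>0$ \cite[Sec.~3 and App.~B]{FK}. The energy
and its growth rate are
$$
 E(t):=\|S^{1/2}\psi(t)\|^2+\|\psi_t(t)\|^2,\qquad
 \omega(\alpha):=\lim_{t\to\infty}\frac1t\log\sup_{E(0)\le1}E(t).
$$
We call \eqref{wave} \emph{stable} if $E(t)\le CE(0)$ for all data and
all $t\ge0$, and \emph{exponentially unstable} if $\omega(\alpha)>0$.

If $a$ takes negative values, large $\alpha$ produces instability. This is
due to Freitas \cite{F} for bounded domains and to Freitas and
Krej\v{c}i\v{r}\'{\i}k \cite{FK} in general. For an interval, Chen,
Fulling, Narcowich and Sun \cite{CFNS} had proposed a stability condition:
the means of $a$ against the squared eigenfunctions of $S$ should be
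uniformly positive. Freitas and Zuazua \cite{FZ} proved that this suffices
for small $\alpha$; see also \cite{BR,LRZ}. Liu, Liu and Rao \cite{LLR}
gave an abstract version for operators with compact resolvent, and Joly
\cite{J} treated semilinear problems by perturbation.

In \cite[Sec.~5]{FK} the stability question for small $\alpha$ is posed
for unbounded domains, with the comment that the essential spectrum is an
obstacle already on the real line. The decay results known to us in
unbounded domains, such as \cite{M,BJ,JR}, require $a\ge0$. Our aim is to
answer this question.

Let $\Pi_{k,\delta}$ be the spectral projection of $S^{1/2}$ for the
window $[k-\delta,k+\delta]$. With $\inf\varnothing=+\infty$, put
\begin{equation}\label{m}
 m(k,\delta):=\inf_{u\in\Ran\Pi_{k,\delta},\ \|u\|=1}\int_\Omega a\,|u|^2,
 \qquad
 m=m[a]:=\lim_{\delta\to0}\,\inf_{k\ge0}m(k,\delta).
\end{equation}

\begin{Theorem}\label{T1}
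Assume $\langle\mathrm H\rangle$.
\begin{itemize}
\item[\emph{(i)}] If $m>0$, then for all sufficiently small $\alpha>0$
the problem \eqref{wave} is stable, and
$$
 \|\psi(t)\|^2+t\,E(t)\le C_\alpha\big(E(0)+\|\phi_1\|^2\big),\qquad t\ge0.
$$
If also $\inf\sigma(S)>0$, the energy decays exponentially.
\item[\emph{(ii)}] If $m<0$, then for each $\eps>0$ the set of
$\alpha>0$ with $\omega(\alpha)\ge(|m|-\eps)\alpha$ has Lebesgue density
one at $\alpha=0$.
\end{itemize}
\end{Theorem}

The functional $m$ is monotone and $m[a+c]=m[a]+c$ for constants $c$. It is
therefore $1$-Lipschitz on $L^\infty$, and we obtain

\begin{Corollary}
In $L^\infty(\Omega;\Real)$, the set of dampings for which \eqref{wave} is
stable for all sufficiently small $\alpha$ has interior $\{m>0\}$ and
closure $\{m\ge0\}$.
\end{Corollary}

On the line the criterion is the condition of \cite{CFNS,FZ}, imposed on
all long intervals, and there are no exceptional values of $\alpha$.

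\begin{Theorem}\label{T2}
Let $\Omega=\Real$, $b=0$ and $a\in L^\infty(\Real)$. Then
\begin{equation}\label{line}
 m=\lim_{L\to\infty}\ \inf_{x\in\Real,\ \ell\ge L,\ n=1,2,\dots}\
 \frac2\ell\int_0^\ell a(x+y)\sin^2\frac{n\pi y}{\ell}\,dy .
\end{equation}
If $m<0$, then $\liminf_{\alpha\to0}\omega(\alpha)/\alpha\ge|m|$.
\end{Theorem}

A formula for $m$ in $\Real^d$ is given in Theorem~\ref{T5}. Dampings on
$\Real^d$ that vanish at infinity lie on the borderline $m=0$. They include
the example singled out in the introduction of \cite{FK}, in which $a$ is
negative in the unit ball and positive outside. Both behaviours occur in
that example. We write $\jx:=(1+|x|^2)^{1/2}$.

\begin{Theorem}\label{T3}
Let $\Omega=\Real^d$, $d\ge1$, and $b=0$.
\begin{itemize}
\item[\emph{(i)}] Let $a=\jx^{-\beta}c$ with $c\in L^\infty$ and
$\beta>1$. Then \eqref{wave} is stable for small $\alpha$.
\item[\emph{(ii)}] Let $a=\jx^{-\beta}c$ with $c\in L^\infty$, $m[c]>0$
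and $0\le\beta\le1$. Then for small $\alpha>0$ the problem is stable and
$E(t)\to0$ for every solution. The condition $m[c]>0$ holds whenever
$\liminf_{|x|\to\infty}c(x)>0$.
\item[\emph{(iii)}] Let $0<\beta<1$, and let $a_0$ be smooth, radial,
negative for $|x|<1$ and zero elsewhere. There is a smooth radial $a$ with
$$
 a=a_0\ \text{ for }|x|\le1,\qquad 0<a\le|x|^{-\beta}\ \text{ for }|x|>1,
$$
such that for every $\alpha>0$ the problem has a non-zero solution
$e^{\lambda t}u(x)$ with $u\in H^2(\Real^d)$ and $\re\lambda>0$.
\end{itemize}
\end{Theorem}

Part (i) is an instance of Kato's theory of smooth perturbations \cite{K}
and is included for comparison. It shows that for small $\alpha$ the
instability in (iii) is created by adding \emph{positive} damping.

For $a\ge0$, the inequality $m>0$ is the wave packet condition of control
theory \cite{RTTT,CPSST}. We show that it yields a resolvent bound in the
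whole right half-plane whatever the sign of $a$. For the converse there
may be no eigenvalue to perturb. We use instead subharmonicity in the
coupling constant, in the spirit of Vesentini \cite{V}. The construction
in Theorem~\ref{T3}(iii) uses thin absorbing layers at the nodes of a
standing wave as mirrors, a mechanism familiar from gain-coupled lasers
\cite{KS}.

Section~\ref{S2} contains two preliminary lemmas, and Theorem~\ref{T1} is
proved in Section~\ref{S3}. Section~\ref{S4} deals with $\Real^d$ and
gives examples. Section~\ref{S5} lists what remains open, and
Theorem~\ref{T3}(iii) is proved in the Appendix. We write $(\cdot,\cdot)$
and $\|\cdot\|$ for the inner product and norm of $L^2$, and
$\Pi^\perp:=1-\Pi$.

\section{Preliminaries}\label{S2}

\subsection{Spectral windows}

The number $m(k,\delta)$ increases as $\delta$ decreases. Define
$$
 m_k:=\lim_{\delta\to0}m(k,\delta)\quad(0\le k<\infty),\qquad
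 m_\infty:=\lim_{\delta\to0}\liminf_{k\to\infty}m(k,\delta).
$$

\begin{Lemma}\label{L1}
One has $m=\min_{0\le k\le\infty}m_k$. If $m>0$, there are $\delta,K>0$
such that
\begin{equation}\label{pos}
 (v,av)\ge\tfrac m4\|v\|^2-K\|\Pi_{k,\delta}^\perp v\|^2
 \qquad\text{for all }k\ge0,\ v\in L^2(\Omega).
\end{equation}
\end{Lemma}

\begin{proof}
Clearly $m\le m_k$ for all $k$. Choose $\delta_n\to0$ and
$k_n\to k\in[0,\infty]$ with $m(k_n,\delta_n)\to m$. Fix $\delta>0$. For
large $n$ we have $m(k_n,\delta_n)\ge m(k,\delta)$ if $k<\infty$, and
$m(k_n,\delta_n)\ge m(k_n,\delta)$ in any case. Hence $m\ge m_k$.

For \eqref{pos}, choose $\delta$ with $\inf_k m(k,\delta)\ge m/2$, expand
$v=\Pi_{k,\delta}v+\Pi_{k,\delta}^\perp v$, and apply Young's inequality
to the cross term.
\end{proof}

If $\re\lambda>0$, $k=|\im\lambda|$ and $s\ge0$, then
$|\lambda\pm is|\ge|s-k|$. Partial fractions give
\begin{equation}\label{far}
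 \frac{\max\{|\lambda|,s\}}{|s^2+\lambda^2|}\le\frac1{|s-k|},\qquad
 \frac1{|s^2+\lambda^2|}\le\frac1{|s-k|^2}.
\end{equation}

\subsection{The damped wave pencil}

Let $P(\lambda):=S+\alpha\lambda a+\lambda^2$. For $u\in D(S)$,
$\re\lambda>0$ and $v:=\lambda u$,
\begin{equation}\label{diss}
 \re\big(v,P(\lambda)u\big)
 =\re\lambda\,\big(\|S^{1/2}u\|^2+\|v\|^2\big)+\alpha(v,av)
 \ge\alpha(v,av).
\end{equation}

\begin{Lemma}\label{L2}
Let $w>0$ be a bounded measurable function with $a/w^2\in L^\infty$.
Suppose there is $C_0$ such that, for all $\re\lambda>0$, $u\in D(S)$ and
$f\in L^2$,
\begin{equation}\label{apriori}
 P(\lambda)u=wf\quad\Longrightarrow\quad\|w\lambda u\|\le C_0\|f\|.
\end{equation}
Then $\sup_tE(t)+\int_0^\infty\|w\psi_t\|^2dt\le CE(0)$ for all solutions
of \eqref{wave}.
\end{Lemma}

\begin{proof}
We compare with the damping $w^2$. By \eqref{diss} for
$P_0(\lambda):=S+\lambda w^2+\lambda^2$ and its adjoint, $P_0(\lambda)$ is
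invertible for $\re\lambda>0$. Moreover, the holomorphic family
$T(\lambda):=\lambda wP_0(\lambda)^{-1}w$ satisfies $\|T(\lambda)\|\le1$,
and $T(\lambda)\to0$ as $\lambda\to+\infty$.

Put $q:=1-\alpha a/w^2$. For $g\in L^2$, the function $u=P_0^{-1}wg$
solves $Pu=w(1-qT)g$. So \eqref{apriori} gives
$\|Tg\|\le C_0\|(1-qT)g\|$, and
$$
 \|g\|\le(1+C_0\|q\|_\infty)\,\|(1-qT)g\|.
$$
The operator $1-qT(\lambda)$ is invertible for large real $\lambda$. By
the method of continuity it is invertible in the whole half-plane, with
uniformly bounded inverse.

Let $\psi^0$ solve the problem with damping $w^2$ and the same data, and
put $y:=w\psi_t$, $y_0:=w\psi^0_t$. The energy identity gives
$\int_0^\infty\|y_0\|^2dt\le E(0)/2$. Since
$\psi_{tt}+w^2\psi_t+S\psi=wqy$, the Laplace transforms satisfy
$\hat y=\hat y_0+Tq\hat y$ for large $\re\lambda$. Thus
$$
 \hat y=\big(1+T(1-qT)^{-1}q\big)\hat y_0 .
$$
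The multiplier is bounded and holomorphic for $\re\lambda>0$, so the
Paley--Wiener theorem gives $\int_0^\infty\|y\|^2dt\le CE(0)$. Finally,
$|E'|=2\alpha|(\psi_t,a\psi_t)|\le C\|y\|^2$.
\end{proof}

We shall also use the identity obtained by multiplying \eqref{wave} by
$\bar\psi$:
\begin{equation}\label{equi}
 \int_0^tE=2\int_0^t\|\psi_t\|^2
 -\Big[\re(\psi,\psi_t)+\frac\alpha2(\psi,a\psi)\Big]_0^t .
\end{equation}

\section{Stability and the growth rate}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Take $\delta,K$ from Lemma~\ref{L1}. Let $P(\lambda)u=f$ with
$\re\lambda>0$, and put $v=\lambda u$, $k=|\im\lambda|$. Then
$v=\lambda(S+\lambda^2)^{-1}(f-\alpha av)$, so \eqref{far} gives
$\|\Pi_{k,\delta}^\perp v\|\le\delta^{-1}\|f-\alpha av\|$. By \eqref{pos}
and \eqref{diss},
$$
 \frac m4\|v\|^2\le\frac1\alpha\|f\|\,\|v\|
 +\frac{2K}{\delta^2}\big(\|f\|^2+\alpha^2\|a\|_\infty^2\|v\|^2\big).
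$$
For small $\alpha$ the last term can be absorbed. So Lemma~\ref{L2}
applies with $w=1$, and yields stability and
$\int_0^\infty\|\psi_t\|^2\le CE(0)$.

With $k=0$, inequality \eqref{pos} gives
$(\psi,a\psi)\ge\frac m4\|\psi\|^2-K\delta^{-2}E$. Inserting this in
\eqref{equi} and using Young's inequality, we get
$$
 \int_0^tE+\frac{\alpha m}{16}\|\psi(t)\|^2
 \le C_\alpha\big(E(0)+\|\phi_1\|^2\big).
$$
Stability implies $E(t)\le CE(s)$ for $s\le t$, so
$tE(t)\le C\int_0^tE$. This proves the stated bound. If
$\inf\sigma(S)>0$, then $\|\phi_1\|^2\le CE(0)$. Hence $E(t)\le E(0)/2$ at
a fixed time $t$, and we iterate.
\end{proof}

Part (ii) of Theorem~\ref{T1} is contained in the following result.

\begin{Theorem}\label{T4}
Assume $\langle\mathrm H\rangle$, and put
$F(\alpha):=\omega(\alpha)/\alpha$. There is $\mu\in\Real$ such that
$\limsup_{\alpha\to0}F(\alpha)\le\mu$ and
\begin{equation}\label{sumrule}
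 \frac2\pi\int_0^{\pi/2}F\Big(\frac r{\sin\theta}\Big)\,d\theta\ge\mu
 \qquad\text{for every }r>0 .
\end{equation}
Consequently $r^{-1}\int_0^r|F(\alpha)-\mu|\,d\alpha\to0$ as $r\to0$.
If $m<0$, then $\mu\ge|m|$. If $\inf\sigma(S)>0$, then $\mu=-m$.
\end{Theorem}

\begin{proof}
On $\overline{\Ran S^{1/2}}\oplus L^2$ consider the groups
$$
 U_z(t):=e^{t(G-zB)},\quad z\in\Com,\qquad
 G:=\begin{pmatrix}0&S^{1/2}\\-S^{1/2}&0\end{pmatrix},\quad
 B:=\begin{pmatrix}0&0\\0&a\end{pmatrix}.
$$
Here $G$ is skew-adjoint, and $U_\alpha$ propagates
$\{S^{1/2}\psi,\psi_t\}$. The operator $U_z(t)$ is entire in $z$, so
$\omega_t(z):=\frac2t\log\|U_z(t)\|$ is continuous and subharmonic. By
submultiplicativity,
$\omega(\alpha)=\lim_t\omega_t(\alpha)=\inf_t\omega_t(\alpha)$. We have
$$
 \tfrac d{dt}\|U_z\Psi\|^2=-2\re z\,(U_z\Psi,BU_z\Psi),\qquad
 \|U_z(t)-U_0(t)\|\le e^{|z|t\|a\|_\infty}-1 .
$$
Hence $|\omega_t(z)|\le2\|a\|_\infty\re z$ for $\re z\ge0$, and
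$$
 \lim_{\alpha\downarrow0}\frac{\omega_t(\alpha)}\alpha
 =\mu_t:=\sup_{\|\Psi\|=1}\Big(-\frac2t\int_0^t
 \big(U_0(s)\Psi,BU_0(s)\Psi\big)\,ds\Big).
$$
Put $\mu:=\inf_{t>0}\mu_t$. Then $\limsup_{\alpha\to0}F(\alpha)\le\mu$.

To prove \eqref{sumrule}, use the self-map of the right half-plane
$$
 z(\xi):=(\xi^2+r^{-2})^{-1/2}
 =\frac1\pi\int_0^\pi\frac{d\theta}{\xi-ir^{-1}\cos\theta}.
$$
The second expression shows that $\re z(\xi)$ is the Poisson integral of
its boundary values. The function
$\omega_t(z(\xi))-2\|a\|_\infty\re z(\xi)$ is subharmonic, non-positive,
and continuous up to the boundary except at $\pm i/r$. It is therefore
bounded above by the Poisson integral of its boundary values, and the same
follows for $\omega_t(z(\xi))$. For $|y|>1/r$ the number $z(iy)$ is
imaginary, so $\omega_t(z(iy))=0$. Thus, for $\xi>0$,
$$
 \omega_t(z(\xi))\le\frac1\pi\int_{-1/r}^{1/r}\frac{\xi}{\xi^2+y^2}\,
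 \omega_t\big((r^{-2}-y^2)^{-1/2}\big)\,dy .
$$
Multiply by $\xi$, let $\xi\to\infty$, and substitute
$y=r^{-1}\cos\theta$. The left side tends to $\mu_t\ge\mu$, and we obtain
\eqref{sumrule} with $\omega_t$ in place of $\omega$. Now let $t\to\infty$,
using dominated convergence.

As $r\to0$, the integral of the positive part of $F(r/\sin\theta)-\mu$
tends to zero, again by dominated convergence. By \eqref{sumrule}, so does
the integral of its modulus. For $\alpha=r/\sin\theta\in[r,2r]$ we have
$|d\theta|\ge d\alpha/(4r)$, so $r^{-1}\int_r^{2r}|F-\mu|\to0$. Summing
over dyadic intervals gives the stated convergence.

It remains to compare $\mu$ with $m$. For every $\delta$ there is a unit
vector $u$ in some $\Ran\Pi_{k,\delta}$ with $(u,au)\le m+\delta$. Let
$u'$ be its projection onto $\overline{\Ran S^{1/2}}$, and let
$\Psi:=\{-iu',u\}$. The second component of $U_0(s)\Psi$ is
$e^{isS^{1/2}}u=e^{isk}u+O(s\delta)$. Also $1\le\|\Psi\|^2\le2$, with
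$\|\Psi\|^2=2$ when $\inf\sigma(S)>0$. Letting $\delta\to0$ gives
$\mu_t\ge-m$ for all $t$, in both cases of the statement.

Finally, let $0<\delta<\inf\sigma(S^{1/2})$, and take $\chi$ with
$\hat\chi\in C_0^\infty(-\delta,\delta)$ and $\int|\chi|^2=1$. An undamped
solution has $\psi_t=e^{itS^{1/2}}u_++e^{-itS^{1/2}}u_-$ and
$E=2\|u_+\|^2+2\|u_-\|^2$. The Fourier transform in time of $\chi\psi_t$ is
$$
 \hat\chi(\tau-S^{1/2})u_++\hat\chi(\tau+S^{1/2})u_-
 \in\Ran\Pi_{|\tau|,\delta},
$$
and the two terms have disjoint supports in $\tau$. By Plancherel's
theorem, $\int|\chi|^2(\psi_t,a\psi_t)\,dt\ge\frac E2\inf_km(k,\delta)$.
Averaging over the translates of $\chi$ by $s\in[0,t]$ gives
$\mu_t\le-\inf_km(k,\delta)+C_\delta/t$. Hence $\mu\le-m$.
\end{proof}

\section{More on the Euclidean space}\label{S4}

In this section $\Omega=\Real^d$ and $b=0$, so that $\Pi_{k,\delta}$
restricts the Fourier transform to the shell $||\xi|-k|\le\delta$.
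Multiplication by $e^{ix_1}$ shows that $m_1\le m_0$. By Lemma~\ref{L1},
\begin{equation}\label{min}
 m=\min_{0<k\le\infty}m_k .
\end{equation}

\subsection{The real line}

For a solution of $u''+k^2u=Vu$, write $u=A\sin ky+B\cos ky$ and
$u'=k(A\cos ky-B\sin ky)$. Then
\begin{equation}\label{AB}
 \begin{pmatrix}A\\B\end{pmatrix}'=\frac Vk
 \begin{pmatrix}\sin ky\cos ky&\cos^2ky\\-\sin^2ky&-\sin ky\cos ky\end{pmatrix}
 \begin{pmatrix}A\\B\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\kappa>0$ smaller than a minimizer in \eqref{min}. Let $\Gamma_L$ be
the infimum in \eqref{line}, and let $\Gamma_L'\ge\Gamma_L$ be the same
infimum restricted to $n\pi/\ell\ge\kappa$.

Let $u$ be the normalized sine in \eqref{line}, extended by zero, and let
$k=n\pi/\ell$. Then $|\hat u(\xi)|\le C\ell^{-1/2}||\xi|-k|^{-1}$, so
$\|\Pi_{k,\delta}^\perp u\|^2\le C/(\ell\delta)$. Hence
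$\lim_L\Gamma_L\ge m$.

Next we show that $m\ge\Gamma_L'$ for every $L$. Subtracting a constant
from $a$, we may assume $\Gamma_L'=0$. Let $k\ge\kappa$, let $\delta$ be
small, and put $R=\delta^{-1/2}$. For $c\in\Com$ and $x\in\Real$,
\begin{equation}\label{trim}
 \int_x^{x+R}a(y)\,(\re ce^{iky})^2\,dy\ge-2\pi\kappa^{-1}\|a\|_\infty|c|^2,
\end{equation}
because the integral between the first and last zeros of $\re ce^{iky}$ is
non-negative. In the definition of $m(k,\delta)$ it suffices to take real
unit vectors $u$. These have the form $u=\re(We^{iky})$ with $\|W\|^2=2$
and $\|W'\|\le\delta\|W\|$. In the identity
$$
 \int au^2=\frac1R\int_\Real dx\int_x^{x+R}a(y)u(y)^2\,dy
$$
replace $W(y)$ by $W(x)$. The error is $O(R\delta)$, so \eqref{trim} gives
$m(k,\delta)\ge-C\delta^{1/2}$ uniformly for $k\ge\kappa$. Thus
$m\ge\Gamma_L'\ge\Gamma_L$, and \eqref{line} follows.

Now let $m<0$ and $0<\eps<1$. For an interval $J$ of length $R$ and
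$k\ge\kappa$, put
$$
 Q^J:=\frac1R\int_J(a-m)\,e\otimes e\,dy,\qquad e:=(\sin ky,\cos ky).
$$
Since $\Gamma_L\to m$, the argument for \eqref{trim} allows us to fix $R$
so that $Q^J\ge-\eps$ for all such $J$ and $k$ and any choice of origin.
Since $\Gamma_L'\le m$, there are arbitrarily long intervals $I$, each a
union of consecutive blocks $J$, and for each $I$ an origin and a
$k\ge\kappa$, such that the mean of $Q^J_{11}$ over the blocks is at most
$\eps$. As $Q^J+\eps$ is non-negative and bounded, the mean of
$|Q^J_{11}|$ is then $O(\eps)$ and that of $|Q^J_{12}|$ is $O(\sqrt\eps)$.

Take $\lambda=ik-\alpha m/2$ and a non-zero solution of $P(\lambda)u=0$ on
$I$. In \eqref{AB} we have $V/k=i\alpha(a-m)+O(\alpha^2)$. The transfer
matrix across $J$ is therefore
$$
 1+i\alpha R\begin{pmatrix}Q^J_{12}&Q^J_{22}\\-Q^J_{11}&-Q^J_{12}\end{pmatrix}
 +O_{R,\kappa}(\alpha^2).
$$
In the norm $\sqrt\eps|A|+|B|$, this matrix and its inverse are bounded by
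$$
 1+C\alpha R\big(|Q^J_{12}|+\sqrt\eps+|Q^J_{11}|/\sqrt\eps\big)+C_\eps\alpha^2 .
$$
Hence, for $\alpha$ below a threshold independent of $I$, the density
$|u'|^2+|\lambda u|^2$ varies on $I$ by a factor of at most
$C_\eps\exp(C\sqrt\eps\,\alpha|I|)$.

Cut $u$ off smoothly within distance one of the ends of $I$. Take the
result as $\phi_1$, and put $\phi_2=\lambda\phi_1$. By finite speed of
propagation, at time $t=|I|/4$ the solution equals $e^{\lambda t}u$ on the
middle third of $I$. Therefore
$$
 E(t)\ge c_\eps\exp\big((|m|-C\sqrt\eps)\alpha t\big)E(0).
$$
Letting $|I|\to\infty$ gives $\omega(\alpha)\ge(|m|-C\sqrt\eps)\alpha$,
with $C$ independent of $\eps$.
\end{proof}

\subsection{Rays and spheres}

The lower mean of a bounded continuous $a$ along rays is
$$
 m_{\rm ray}:=\lim_{T\to\infty}\ \inf_{x\in\Real^d,\ |\theta|=1}\
 \frac1T\int_0^Ta(x+t\theta)\,dt .
$$
The limit exists by superadditivity.

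\begin{Theorem}\label{T5}
\emph{(i)} If $a$ is bounded and uniformly continuous on $\Real^d$, then
$$
 m=\min\Big\{m_{\rm ray},\ \inf_{0<k<\infty}m_k\Big\}.
$$
\emph{(ii)} If $a$ is uniformly almost periodic, with Fourier--Bohr
coefficients $\hat a$, then for $0<k<\infty$
\begin{equation}\label{sphere}
 m_k=\inf\sum_{|\xi|=|\eta|=k}\hat a(\xi-\eta)\,\bar c_\xi\,c_\eta ,
\end{equation}
the infimum being over finitely supported $c$ with $\sum|c_\xi|^2=1$.
\end{Theorem}

\begin{proof}
All quantities are $1$-Lipschitz in $a$. We may thus assume that $a$ has
bounded derivatives of all orders in (i), and that it is a trigonometric
polynomial in (ii).

\emph{ad} (i). By \eqref{min} it is enough to prove $m_\infty=m_{\rm ray}$.
For a unit vector $u\in\Ran\Pi_{k,\delta}$,
$$
 (u,au)=\frac1T\int_0^T\big(e^{-it|D|}u,ae^{-it|D|}u\big)\,dt+O(T\delta).
$$
By Egorov's theorem and the sharp G\aa rding inequality with $h=1/k$
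\cite{Z}, the first term is at least
$\inf_{x,\theta}T^{-1}\int_0^Ta(x+t\theta)\,dt-C_T/k$. Letting
$k\to\infty$, $\delta\to0$ and $T\to\infty$, in this order, gives
$m_\infty\ge m_{\rm ray}$.

Conversely, take a given line as the $x_1$-axis. Let $\chi$ and $\varphi$
be normalized, with $\hat\chi\in C_0^\infty(-\delta/2,\delta/2)$ and
$\hat\varphi\in C_0^\infty(\Real^{d-1})$. Then
$e^{ikx_1}\chi(x_1)\varphi(x')\in\Ran\Pi_{k,\delta}$ for large $k$.
Concentrating $\varphi$ at the origin gives
$$
 \liminf_{k\to\infty}m(k,\delta)\le\int a(x_1,0)\,|\chi(x_1)|^2dx_1 .
$$
Average over the translates of $\chi$ along a long segment, and then
minimize over segments. This gives $m_\infty\le m_{\rm ray}$.

\emph{ad} (ii). Let $\tilde m_k$ be the right side of \eqref{sphere}. The
test functions $\varphi(x/R)\sum c_\xi e^{i\xi\cdot x}$, with
$\hat\varphi\in C_0^\infty$ and $R\to\infty$, give $m_k\le\tilde m_k$.

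The frequencies of $a$ generate a group isomorphic to $\mathbb Z^n$. Let
$\Lambda$ be a large box in this group, and let $a_\Lambda$ be the
corresponding Fej\'er mean of $a$. With the unitary Fourier transform,
$$
 (u,a_\Lambda u)=\frac1{|\Lambda|}\int\sum_{\gamma,\gamma'\in\Lambda}
 \hat a(\gamma-\gamma')\,\overline{\hat u(\xi+\gamma)}\,
 \hat u(\xi+\gamma')\,d\xi .
$$
The box has finitely many subsets. By compactness, for small $\delta$ every
subset with a translate in the shell $||\xi|-k|\le\delta$ also has a
translate on the sphere $|\xi|=k$. Hence
$(u,a_\Lambda u)\ge\tilde m_k\|u\|^2$ on $\Ran\Pi_{k,\delta}$. Since
$a_\Lambda\to a$ uniformly, $m_k\ge\tilde m_k$.
\end{proof}

\subsection{Examples}

\paragraph{Almost periodic dampings on the line}
Here a sphere has two points, so
$m=\hat a(0)-\sup_{\xi\ne0}|\hat a(\xi)|$. For instance,
$a=1+\frac32\cos x_1$ has $m=\frac14$ on the line. The same function has
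$m=m_{\rm ray}=-\frac12$ in $\Real^d$ for $d\ge2$.

\paragraph{A stable damping in the plane}
The function $a=1+\frac35(\cos x_1+\cos x_2)$ is negative in every period
cell, and $m_{\rm ray}=\frac25$. A line meets a circle at most twice, so
each of the two oscillating terms contributes at least $-\frac3{10}$ to
\eqref{sphere}. Thus $m=\frac25$.

\paragraph{Rays are not sufficient}
Choose $\xi_1,\dots,\xi_4$ on the unit circle so that no two of the six
chords are parallel, and let
$a=1-\frac45\sum_{i<j}\cos((\xi_i-\xi_j)\cdot x)$ on $\Real^2$. Then
$m_{\rm ray}=\frac15$, while the choice $c_{\xi_j}=\frac12$ in
\eqref{sphere} gives $m\le-\frac15$.

\subsection{Dampings vanishing at infinity}

We need the bound
\begin{equation}\label{trace}
 \|\jx^{-1}\Pi_{k,\delta}\|\le C\delta^{1/2},\qquad k\ge0,\ \delta>0 .
\end{equation}
To prove it, split the shell into $2d$ pieces on which
$\pm\xi_j\ge|\xi|/\sqrt d$. A line parallel to the $j$-th axis meets the
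corresponding piece in a set of length at most $2\sqrt d\,\delta$. If
$\hat g$ is supported in that piece, the Cauchy--Schwarz inequality in
$\xi_j$ gives $\sup_{x_j}\int|g|^2dx'\le C\delta\|g\|^2$, where $x'$
denotes the other variables. This implies \eqref{trace}.

\begin{proof}[Proof of Theorem \ref{T3}(i) and (ii)]
We verify \eqref{apriori} for $w=\jx^{-\beta/2}$. Let $P(\lambda)u=wf$,
$v=\lambda u$ and $k=|\im\lambda|$. Then
$(-\Delta+\lambda^2)u=wg$, where $g:=f-\alpha c\,wv$.

\emph{ad} (i). We claim that
$\|w\lambda(-\Delta+\lambda^2)^{-1}w\|\le C$ for $\re\lambda>0$. For
$|\lambda|\ge1$ this is Agmon's estimate \cite[App.~A]{A}. For
$|\lambda|=1$, the resolvent identity then shows that
$w(-\Delta+\lambda^2)^{-1}w$ is uniformly bounded from $H^{-1}$ to $H^1$.
The case $|\lambda|=\rho<1$ follows by scaling, because
$$
 \|w(\cdot/\rho)\,h\|\le C\rho^{1/2}\|wh\|_{H^1}.
$$
To see the last inequality, use $w(x/\rho)\le\rho^{\beta/2}|x|^{-\beta/2}$
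for $|x|\ge1$. For $|x|\le1$, use
$w(x/\rho)\le\langle x_1/\rho\rangle^{-\beta/2}$ and the Sobolev inequality
in $x_1$. Thus $\|wv\|\le C\|g\|$, which gives \eqref{apriori} for small
$\alpha$.

\emph{ad} (ii). For a smooth weight $0<\chi\le1$ with bounded derivatives,
$$
 (-\Delta+\lambda^2)(\chi v)
 =\lambda\chi wg-2\nabla\cdot(v\nabla\chi)+v\Delta\chi .
$$
So \eqref{far} gives
\begin{equation}\label{comm}
 \|\Pi_{k,\delta}^\perp\chi v\|
 \le\delta^{-1}\big(\|g\|+2\|v\nabla\chi\|\big)+\delta^{-2}\|v\Delta\chi\| .
\end{equation}
First take $\chi=\chi_R:=\langle x/R\rangle^{-1}$ with $R\ge1$, and
$\delta=2^n/R$ with $n\ge0$. The right side of \eqref{comm} is at most
$C2^{-n}(\|\chi_Rv\|+R\|g\|)$. Decompose $\chi_Rv$ along these nested
windows, and apply \eqref{trace} to each piece. Since
$\chi_R\ge\jx^{-1}$, we get
$$
 \|\jx^{-2}v\|\le\|\jx^{-1}\chi_Rv\|
 \le CR^{-1/2}\big(\|\chi_Rv\|+R\|g\|\big).
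$$
Square this and average over $R=1,2,\dots,2^{N-1}$. As $\beta\le1$, we have
$\sum_RR^{-1}\chi_R^2\le C\jx^{-1}\le Cw^2$. Therefore
\begin{equation}\label{local}
 \|\jx^{-2}v\|\le CN^{-1/2}\|wv\|+C_N\|g\| .
\end{equation}

Now take $\delta$ and $K$ from Lemma~\ref{L1} applied to $c$, and use
\eqref{comm} with $\chi=w$. For every $\eta>0$ we have
$|\nabla w|+|\Delta w|\le\eta w+C_\eta\jx^{-2}$. Choosing first $\eta$ and
then $N$ in \eqref{local}, we obtain, for every $\eps>0$,
$$
 \|\Pi_{k,\delta}^\perp wv\|\le\eps\|wv\|+C_\eps\|g\|
 \le(\eps+C_\eps\alpha\|c\|_\infty)\|wv\|+C_\eps\|f\| .
$$
On the other hand, \eqref{pos} and \eqref{diss} give
$$
 \tfrac14m[c]\,\|wv\|^2
 \le\alpha^{-1}\|f\|\,\|wv\|+K\|\Pi_{k,\delta}^\perp wv\|^2 .
$$
Taking $\eps$ and then $\alpha$ small proves \eqref{apriori}.

For $C_0^\infty$ data, finite speed of propagation gives
$\|\psi_t\|^2\le C(1+t)\|w\psi_t\|^2$. Since $\|w\psi_t\|^2$ is
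integrable in time, it follows that
$$
 \int_0^t\|\psi_t\|^2=o(t),\qquad\|\psi(t)\|=o(t),\qquad\|w\psi(t)\|^2=o(t).
$$
By \eqref{equi} and stability, $tE(t)\le C\int_0^tE=o(t)$. Density and
stability extend $E(t)\to0$ to all data. Finally, \eqref{trace} shows that
$m[c]$ is unchanged when $c$ is modified on a bounded set. Hence
$m[c]\ge\liminf_{|x|\to\infty}c(x)$.
\end{proof}

\section{Remarks and open questions}\label{S5}

For small $\alpha$, the instability in Theorem~\ref{T3}(iii) cannot be
detected through the real spectrum, which is the tool of \cite{F,FK}.
Indeed, for $\lambda>0$,
$$
 \|\nabla u\|^2+\lambda^2\|u\|^2\ge2\lambda\|u\|\,\|\partial_1u\|
 \ge\lambda\int_{|x|<1}|u|^2 ,
$$
so $P(\lambda)$ is strictly positive when $\alpha\|a_0\|_\infty<1$.

Three questions are not settled here. First, we do not know whether
exceptional values of $\alpha$ can occur in Theorem~\ref{T1}(ii) outside
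the setting of Theorem~\ref{T2}. Second, Theorem~\ref{T3} shows that both
behaviours occur when $m=0$, but it does not classify this case. Third,
for $d\ge2$ and merely measurable $a$ we have no geometric formula for
$m_\infty$. Even for $a\ge0$, deducing $m_\infty>0$ from averages along
rays is the Euclidean counterpart of a conjecture of Burq and G\'erard
\cite{BG}; see \cite{JS} for recent progress on the torus.

\appendix
\section{Destabilization by positive damping}

We prove Theorem~\ref{T3}(iii) by surrounding the unit ball with a
sequence of mirrors.

\subsection*{Unstable couplings}

For a continuous $a$ vanishing at infinity, let $\mathcal U(a)$ be the set
of $\alpha>0$ for which $P(\lambda)$ has a non-trivial kernel at some
$\lambda$ with $\re\lambda>0$. By the analytic Fredholm theorem, such
$\lambda$ are isolated eigenvalues of finite multiplicity of the generator
of \eqref{wave}. They persist under small bounded perturbations. So the
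relation $\alpha\in\mathcal U(a)$ is open in $(\alpha,a)$, with the uniform
norm on $a$.

There is $\alpha_1$ such that $[\alpha_1,\infty)\subset\mathcal U(a)$
whenever $a=a_0$ in the unit ball. This is the argument of \cite{FK}. A
test function supported in the ball gives $\inf\sigma(P(1))<0$ for
$\alpha\ge\alpha_1$. Hence $\inf\sigma(P(\lambda))=0$ for some $\lambda>1$,
and this value lies below the essential spectrum of $P(\lambda)$.

\subsection*{Radial waves}

Let $a$ be smooth, radial and compactly supported. Let $u$ be the regular
radial solution of $P(\lambda)u=0$, and put $y=r^{(d-1)/2}u$. Then
$$
 y''=(\lambda^2+\alpha\lambda a+c_dr^{-2})\,y,\qquad c_d=(d-1)(d-3)/4 .
$$
Fix $u(0)$ and $r_0$ so that, with $s:=r-r_0$, the solution for $\alpha=0$
and $\lambda=i$ is $y_0=\sin s+o(1)$. Beyond the support of $a$ we have
$y=pe_++qe_-$. Here $e_\pm$ are given by Hankel functions and satisfy
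$$
 e_\pm=e^{\pm\lambda s}\big(1+O(r^{-1})\big),\qquad
 e_\pm'=\pm\lambda e^{\pm\lambda s}\big(1+O(r^{-1})\big),
$$
uniformly for $\lambda$ near $i$. The coefficients $p,q$ are holomorphic
for such $\lambda$ and entire in $\alpha$. Put $z:=-p/q$.

At $\lambda=i$ we have $y=A\sin s+B\cos s+o(1)$, with $A=i(p-q)$ and
$B=p+q$. The Wronskians of $y$ with $\bar y$ (for real $\alpha$) and with
$y_0$ give
\begin{equation}\label{flux}
 |p|^2-|q|^2=\alpha\int_0^\infty a|y|^2dr,\qquad
 B=-i\alpha\int_0^\infty a\,y\,y_0\,dr .
\end{equation}
Call $\alpha>0$ \emph{amplifying} if $|p|<|q|$ at $\lambda=i$.
Equivalently, the number
$$
 Z(\alpha):=\frac{iA}B=\frac{1+z}{1-z}\bigg|_{\lambda=i}
$$
is finite and has positive real part. Call $a$ \emph{admissible} if
\begin{itemize}
\item[(a)] $a=a_0$ in the unit ball and $g:=-\int_0^\infty ay_0^2\,dr>0$;
\item[(b)] every $\alpha>0$ is amplifying or belongs to $\mathcal U(a)$.
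\end{itemize}
By \eqref{flux}, $a_0$ is admissible. Also by \eqref{flux}, for admissible
$a$ the function $\alpha Z(\alpha)$ is holomorphic near $\alpha=0$, with
value $1/g$ there.

Admissibility survives the addition of a small multiple of a fixed smooth,
radial, compactly supported function vanishing in the unit ball. Near
$\alpha=0$ this holds because $\re(\alpha Z)$ stays positive. On the rest
of $(0,\alpha_1]$ it holds by compactness, since both alternatives in (b)
are open.

\begin{Lemma}\label{L3}
Let $a$ be admissible, and let $0<\eps<\alpha_1$ and $R>1$. There is a
smooth radial $h$, compactly supported in $\{r>R\}$, with
$0\le h\le\frac12r^{-\beta}$, such that $a+h$ is admissible and
$[\eps,\infty)\subset\mathcal U(a+h)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the strength of the mirror.}
For amplifying $\alpha$, put $X:=\re Z$ and $\rho:=(1+|z|)/(1-|z|)$, at
$\lambda=i$. Then
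$$
 \rho+\rho^{-1}=X+\big(1+(\im Z)^2\big)/X .
$$
Since $Z=(g\alpha)^{-1}+O(1)$, there is $\alpha_*\in(0,\eps)$ such that
every $\alpha\in(0,\alpha_*]$ is amplifying and satisfies $\rho<X+\frac12$.
By (b), we can write $[\alpha_*,\alpha_1]=K'\cup K''$ with $K'$ and $K''$
compact, $K'$ amplifying and $K''\subset\mathcal U(a)$. Fix $M>0$ so large
that
\begin{equation}\label{threshold}
 \rho<1+\alpha M,\qquad\text{that is,}\qquad
 |z|<\frac{\alpha M}{2+\alpha M}\ \text{ at }\lambda=i,
\end{equation}
holds on $K'$. Then \eqref{threshold} holds on the compact set
$$
 K:=K'\cup\{\alpha\in(0,\alpha_*]:\ \alpha M\ge X-\tfrac12\}\subset(0,\infty).
$$

\emph{Step 2: the mirror.}
Fix $\beta<\gamma'<\gamma<1$, and $0\le\theta\in C_0^\infty(-1,1)$ with
$\int\theta=1$. For large $L\in2\pi\Nat$, put $N=\lceil L^{\gamma'}\rceil$,
$\delta=1/\log L$, $s_1=L+(N+1)\pi$ and
$$
 h_L:=\frac M{N\delta}\sum_{j=1}^N\theta\Big(\frac{s-L-j\pi}\delta\Big).
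$$
For large $L$ this function has the required support and size, and it is
supported beyond $a$. Also $\|h_L\|_\infty\to0$, so
$K''\subset\mathcal U(a+h_L)$ for large $L$.

On $L\le s\le s_1$ use \eqref{AB} in the variable $s$, with $k=1$ and
$V=1+\lambda^2+c_dr^{-2}+\alpha\lambda h_L$. On the support of $h_L$ we have
$|\sin s|\le\delta$. The coefficient matrix therefore differs in $L^1$ from
$i\alpha h_L\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ by
$O(\delta+N|\lambda-i|+L^{-1})$. By Gronwall's inequality, the transfer
matrix from $L$ to $s_1$ is
\begin{equation}\label{mirror}
 \begin{pmatrix}1&i\alpha M\\0&1\end{pmatrix}+o(1)\qquad(L\to\infty),
\end{equation}
uniformly for bounded $\alpha\in\Com$ and $\lambda-i=O(L^{-\gamma})$.

\emph{Step 3: $K\subset\mathcal U(a+h_L)$ for large $L$.}
By compactness, it suffices to find an eigenvalue, for large $L$, along any
sequence $L\to\infty$ with $\alpha_L\to\alpha\in K$. Let $p,q$ and
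$z_L(\lambda)=-p/q$ belong to the damping $\alpha_La$, and let $y$ be the
regular solution for $\alpha_L(a+h_L)$. The holomorphic function
$$
 D_L(\lambda):=e^{-is_1}\big(y'-y\,e_-'/e_-\big)\big|_{s=s_1}
$$
vanishes exactly when $y$ is a multiple of $e_-$ beyond the mirror. So its
zeros with $\re\lambda>0$ are eigenvalues.

Put $\zeta=L(\lambda-i)$. Up to errors $o(|pe^\zeta|+|qe^{-\zeta}|)$, the
vector in \eqref{AB} at $s=L$ has components $i(pe^\zeta-qe^{-\zeta})$ and
$pe^\zeta+qe^{-\zeta}$. By \eqref{mirror}, with the same error,
$$
 D_L=i\big[(2+\alpha M)\,pe^\zeta+\alpha M\,qe^{-\zeta}\big].
$$
Let $\kappa:=\alpha M/(2+\alpha M)$. After division by a non-vanishing
holomorphic factor, $D_L$ becomes
\begin{equation}\label{disp}
 z_L(\lambda)e^{2\zeta}-\kappa+o\big(1+|z_L(\lambda)e^{2\zeta}|\big).
\end{equation}

Near $i$, the functions $z_L$ converge to a holomorphic function $z$, and
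$|z(i)|<\kappa$ by \eqref{threshold}. The limit is not identically zero,
because eigenvalues in the right half-plane are isolated. Let $n\ge0$ be
its order of vanishing at $i$. By Hurwitz's theorem, $z_L$ is a monic
polynomial of degree $n$ times a function converging to a non-vanishing
limit near $i$. One of the points $i+ijL^{-\gamma}$, $0\le j\le n$, is at
distance at least $L^{-\gamma}/2$ from the roots of this polynomial. Call
it $\lambda_L$. For large $L$,
$$
 cL^{-n}\le|z_L(\lambda_L)|\le\kappa-c
$$
with some $c>0$. We can thus solve
$z_L(\lambda_L)e^{2L(\lambda_L-i)}e^{2\xi_L}=\kappa$ with
$\re\xi_L\ge c'>0$ and $\xi_L=O(\log L)$.

Take $\lambda=\lambda_L+(\xi_L+\eta)/L$ with $|\eta|<c'$. Then
$\re\lambda>0$ and $|\lambda-\lambda_L|=o(L^{-\gamma})$, so
$z_L(\lambda)/z_L(\lambda_L)\to1$. Hence \eqref{disp} converges to
$\kappa(e^{2\eta}-1)$, uniformly in $\eta$. Hurwitz's theorem gives the
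required zero.

\emph{Step 4: the remaining couplings are amplifying.}
Let $A_L,B_L,Z_L$ belong to $a+h_L$. At $\lambda=i$, formula
\eqref{mirror} also holds for the transfer from $L$ to infinity. Hence
$(A_L,B_L)\to(A+i\alpha MB,B)$, locally uniformly in $\alpha\in\Com$. Since
$B_L$ vanishes at $\alpha=0$, also $B_L/\alpha\to B/\alpha$ locally
uniformly. Therefore
$$
 \alpha Z_L\to\alpha Z-\alpha^2M\qquad\text{uniformly on }[0,\alpha_*].
$$
The limit has positive real part on the compact set
$$
 \{0\}\cup\{\alpha\in(0,\alpha_*]:\ \alpha M\le X-\tfrac12\}.
$$
So does $\alpha Z_L$ for large $L$. At $\alpha=0$ this is condition (a) for
$a+h_L$, and the other points of the set are amplifying. Every other
$\alpha>0$ lies in
$K\cup K''\cup[\alpha_1,\infty)\subset\mathcal U(a+h_L)$. Thus $h=h_L$ has
all the required properties for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
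Starting from $a_0$, we construct admissible functions
$a_n=a_{n-1}+h_n+f_n$ with
$[2^{-n}\alpha_1,\infty)\subset\mathcal U(a_n)$. The function $h_n$ is
given by Lemma~\ref{L3}, with $R>n$ beyond the support of $a_{n-1}$. The
function $f_n$ is smooth, radial, positive for $1<r<n+1$ and zero
elsewhere. We take it so small that it preserves admissibility and the
above inclusion, that $f_n\le2^{-n-1}r^{-\beta}$, and that
$\|f_n\|_{C^n}\le2^{-n}$.

By openness and compactness, there is $\eta_n>0$ such that the inclusion
$[2^{-n}\alpha_1,\alpha_1]\subset\mathcal U$ persists within uniform
distance $\eta_n$ of $a_n$. Taking $R$ large and $f_j$ small at each later
stage, we arrange $\sum_{j>n}\|h_j+f_j\|_\infty<\eta_n$ for all $n$.

The supports of the $h_n$ are disjoint and locally finite. So
$a:=\lim a_n$ is smooth, equals $a_0$ in the unit ball, and satisfies
$0<a\le r^{-\beta}$ outside. By construction, $\mathcal U(a)=(0,\infty)$.
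\end{proof}

\end{document}
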